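\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Pareto Stability and Weak Group Strategy-Proofness with Two-Sided Indifferences beyond Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider many-to-one matching in which both workers and firms may be indifferent.
Kawase and Sato gave a Pareto-stable and worker weakly group strategy-proof mechanism for markets in which every firm's preference has a gross substitutes (GS) representation.
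They asked whether path independence and the law of aggregate demand of the firms' choice correspondences would suffice.
Under these two conditions, we show that GS can be dropped for every firm whose choices have no ties and for one further firm.
With a suitable order of the firms, their mechanism keeps both guarantees and its strongly polynomial running time.
With two further firms, a Pareto-stable matching may not exist.
We also answer their question in the negative: even when firm welfare is measured only by revealed preference, no mechanism is weakly stable, Pareto efficient, and weakly group strategy-proof on the whole domain.
The obstruction lies entirely in improvements that benefit only firms, since a polynomial-time mechanism meets all the other requirements.
\end{abstract}

\section{Introduction}

When workers and firms both have ties, a clearinghouse can break the ties and run deferred acceptance.
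This gives weak stability and good incentives, but it may waste welfare~\cite{APR,EE}.
Kawase and Sato~\cite{KS} showed how to avoid the waste when each firm's weak order over sets of workers is represented by a gross substitutes (GS) function~\cite{KC}.
Their generalized deferred acceptance is weakly group strategy-proof (WGSP) for workers, and its outcome is Pareto-stable, that is, weakly stable and Pareto efficient for both sides.
However, GS restricts comparisons that a firm never makes when choosing among applicants.
A firm from their Appendix~A shows how little it takes to violate it.

Consider three workers $a,c,d$ and a firm that values a set $X$ at
$|X|+2\cdot\one[a\in X]+3\cdot\one[\{c,d\}\subseteq X]$.
Worker $a$ is the strongest individual, while $c$ and $d$ form the best pair.
The firm simply hires everyone available.
Yet no GS function represents its preference, because moving one worker from $\{c,d\}$ to $\{a\}$, or exchanging one for $a$, makes the pair and the singleton both worse.
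Kawase and Sato embed this firm in a market where their procedure returns an unstable matching.

With strict preferences, stability and incentives depend only on the firms' choices, and the standard conditions are path independence (PI) and the law of aggregate demand (LAD)~\cite{HM,HK}.
Bando, Imamura, and Kawase~\cite{BIK} extend both conditions to choices with ties.
We ask how much of the GS assumption remains necessary once these conditions hold.

\subsection{Our results}
Call a firm \emph{regular} if its choice correspondence satisfies PI and LAD.
Every firm with a GS-representable preference is regular.
Call a firm \emph{tie-free} if it has a unique best subset of every set of workers; it may still be indifferent between other sets.
A regular firm is \emph{exceptional} if it is neither tie-free nor GS-representable.

Our main result extends the main theorem of~\cite{KS} to all markets with regular firms of which at most one is exceptional (Theorem~\ref{thm:main}).
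If the tie-free firms choose first and the exceptional firm next, generalized deferred acceptance is worker WGSP, Pareto-stable under the firms' full weak orders, and strongly polynomial.
The bound of one is sharp, since with two exceptional firms there may be no Pareto-stable matching (Proposition~\ref{prop:two}).
The equilibrium proof in~\cite{KS} needs a GS valuation for each firm.
We instead show that serial dictatorship defines a substitutable choice function on pairs consisting of a worker and one of her indifference classes.
This also gives a short proof of their theorem that uses no transfers.

With many exceptional firms, one may lower the efficiency requirement by counting a firm as better off only when its choices reveal this.
Kawase and Sato~\cite[Section~7]{KS} leave open whether regularity then suffices for weak stability, Pareto efficiency, and worker WGSP.
We prove that it does not (Theorem~\ref{thm:impossible}).
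On the other hand, every market with regular firms has a polynomial-time, weakly stable, worker WGSP mechanism whose outcome admits no such Pareto improvement that benefits a worker (Theorem~\ref{thm:bids}).

\subsection{Related work}
The closest work is~\cite{KS}, from which we take the model, the procedure, and its reduction to valuated matroid intersection.
It builds on Domani\c{c}, Lam, and Plaxton~\cite{DLP} and on Igarashi et al.~\cite{IKK}, who obtain the same guarantees when firm preferences come from rankings of individual workers.
Bando, Imamura, and Kawase~\cite{BIK} prove the structural facts about regular firms that we use.
They study efficiency for one side within the set of stable matchings, following Erdil and Ergin~\cite{EE}.
Bansal, Bhattacharya, and Khare~\cite{BBK} study the existence of stable matchings without PI.

Our incentive argument is a version of the blocking lemma~\cite{GSo} and of the proof of weak group strategy-proofness under substitutes and LAD~\cite{HK}.
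Merging all firms into one choice function follows Kojima, Tamura, and Yokoo~\cite{KTY}, and letting that function accept two offers from one worker follows Hatfield and Kominers~\cite{HKom}.
The mechanism of Section~\ref{sec:bids} lets rejected workers apply again at a higher level.
This device comes from the auction algorithm~\cite{Ber} and from approximation algorithms for stable matching with ties~\cite{Kir,CKY}.

\section{Model}

\subsection{Ordinal matching market}
There are workers $I=\{i_1,\dots,i_n\}$ and firms $J=\{j_1,\dots,j_m\}$.
Each worker $i$ reports a weak order $\succsim_i$ on the set $J\cup\{\varnothing\}$ of \emph{options}, where $\varnothing$ means being unmatched.
Its indifference classes are her \emph{tiers}.
Each firm $j$ has a publicly known weak order $\succsim_j$ on $2^I$, and $\cC_j(A)$ is the family of its most preferred subsets of $A\subseteq I$.
A matching $\mu$ gives each worker an option $\mu(i)$, and $\mu(j)=\{i:\mu(i)=j\}$.
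We write $X+e$ and $X-e$ for adding and removing an element.

A matching $\mu$ is \emph{weakly stable} if $\mu(i)\succsim_i\varnothing$ for every worker and
\[
 \mu(j)\in\cC_j\bigl(\mu(j)\cup\{i: j\succ_i\mu(i)\}\bigr)\quad\text{for every firm }j.
\]
This restates individual rationality and the absence of blocking coalitions as defined in~\cite{KS}.
The matching is \emph{Pareto efficient} if no matching makes all workers and firms weakly better off and one of them strictly better off.
It is \emph{Pareto-stable} if it has both properties.
A mechanism $\varphi$ maps report profiles to matchings.
It is \emph{worker WGSP} if no nonempty set of workers can misreport so that each member obtains an option she strictly prefers.

\subsection{Regular and gross substitutes firm preferences}\label{sec:facts}
A choice function $K$ selects a subset $K(A)$ of each set $A$.
It has the \emph{one-step property} if, for all $A$ and $e\notin A$,
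\begin{equation}\label{eq:step}
 K(A+e)\text{ equals }K(A),\ \ K(A)+e,\ \text{ or }\ K(A)+e-f\text{ for some }f\in K(A).
\end{equation}
By induction on $|A\setminus B|$, this is equivalent to requiring, for all $B\subseteq A$,
\begin{equation}\label{eq:sub}
 K(A)\cap B\subseteq K(B),\qquad |K(B)|\le|K(A)|,\qquad K(B)=K(A)\text{ if }K(A)\subseteq B.
\end{equation}
The first and third conditions together are PI~\cite{AM}, and the second is LAD.
A weight vector is \emph{generic} if distinct sets have distinct total weights.
For generic $w\in\mathbb{R}^I$, let $C^w(A)$ be the heaviest member of $\cC(A)$.
A correspondence $\cC$ is \emph{regular} if $C^w$ has the one-step property for every generic $w$.
This is the conjunction of PI and LAD in the sense of~\cite{BIK}.

A function $u\colon2^E\to\mathbb{R}\cup\{-\infty\}$ with some finite value is \emph{GS} if, for all $X,Y$ of finite value and $e\in X\setminus Y$, some $f\in(Y\setminus X)\cup\{\varnothing\}$ satisfies
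\begin{equation}\label{eq:exc}
 u(X)+u(Y)\le u(X-e+f)+u(Y+e-f),
\end{equation}
where $f=\varnothing$ means that only $e$ moves.
A preference is \emph{GS-representable} if an integer-valued GS function $v_j$ with $v_j(\emptyset)=0$ represents it.
A family of sets is a \emph{g-matroid} if its indicator, equal to $0$ on the family and $-\infty$ elsewhere, is GS.
We use the following known facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=0.1em]
\item GS-representable preferences induce regular correspondences. Every regular correspondence is induced by some weak order, and each family $\cC(A)$ is a g-matroid~\cite[Section~3]{BIK}.
\item GS is preserved by restriction to a subset of $E$, positive scaling, adding an additive function, and the convolution $Z\mapsto\max_{Y\subseteq Z}\{u(Y)+u'(Z\setminus Y)\}$, provided the result has a finite value~\cite[Chapter~6]{Mur}.
\item A member of a g-matroid has maximum weight if and only if no addition, deletion, or exchange of one element within the family increases its weight~\cite[Theorem~6.26]{Mur}.
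\item A nonempty family is a g-matroid if and only if every edge of the convex hull of its characteristic vectors is parallel to a unit vector or to a difference of two unit vectors~\cite[Section~17]{Fuj}, \cite[Chapter~4]{Mur}.
\end{enumerate}

Following Alkan and Gale~\cite{AG}, the \emph{revealed preorder} of a regular firm is defined by $Y\trianglerighteq_jX$ if $Y=X$ or $Y\in\cC_j(X\cup Y)$.%
\footnote{The relation is transitive. By~\cite[Section~3.1]{BIK}, there is a closure operator $\mathrm{cl}$ such that $Y\in\cC_j(A)$ implies $Y\in\cC_j(\mathrm{cl}(A))$ and $\mathrm{cl}(Y)=\mathrm{cl}(A)$. Hence $Y\in\cC_j(X\cup Y)$ if and only if $Y\in\cC_j(Y)$ and $X\subseteq\mathrm{cl}(Y)$.}
\emph{Revealed Pareto efficiency} is Pareto efficiency with $\trianglerighteq_j$ in place of $\succsim_j$.
It is the weaker of the two requirements.

\subsection{Examples of regular preferences}

\paragraph{Unrevealed comparisons.}
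Regularity depends only on $\cC_j$.
Starting from a GS preference, one may add team bonuses or otherwise reorder sets, as long as the best subsets do not change.
The firm in the Introduction arises in this way.

\paragraph{Ordinally concave values.}
Any function satisfying ordinal concavity and size-restricted concavity induces a regular correspondence~\cite[Theorem~5]{BIK}.
Every choice function satisfying PI and LAD is induced by such a function~\cite{YHKY}.

\paragraph{Slots with applicant-specific precedence.}
A firm may have slots with their own rankings, as in~\cite{KomS}, and let each applicant try the slots in an order that depends on her category.
It hires those who obtain a slot under deferred acceptance.
Section~\ref{sec:impossible} uses firms of this kind.

\section{Generalized Deferred Acceptance}

In this section, we recall the procedure of~\cite{KS} and state our main result.
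The indices of firms and workers are fixed before workers report.
Given a current tier for each worker, a \emph{placement} assigns some of the workers to options in their current tiers.
A worker assigned to $\varnothing$ counts as placed.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Generalized Deferred Acceptance}
\begin{enumerate}[label=\textbf{Step~\arabic*.},leftmargin=*,itemsep=0.2em]
\item Start every worker at her best tier.
\item Begin with all placements. In index order, each firm keeps the remaining placements that it likes best. Then, in index order, each worker keeps those in which she is placed, if there are any.
\item The remaining placements all place the same workers. If they place everyone, return one of them. Otherwise, move each unplaced worker to her next tier and repeat Step~2.
\end{enumerate}
\end{minipage}}
\end{center}

A worker whose current tier contains $\varnothing$ is always placed, so there are at most $nm+1$ rounds.
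Our stability, efficiency, and incentive guarantees hold for any selection rule in Step~3.%
\footnote{In~\cite{KS}, a worker who has exhausted her acceptable firms stays at her last tier of firms. The proof in Section~\ref{sec:proof} shows that keeping or discarding rejected tiers does not change the remaining placements.}

The firm order is \emph{admissible} if, for some $h\in\{1,\dots,m\}$, the firms $j_1,\dots,j_{h-1}$ are tie-free and the firms $j_{h+1},\dots,j_m$ are GS-representable.
A market with regular firms has an admissible order exactly when at most one firm is exceptional.

\begin{theorem}\label{thm:main}
Let all firms be regular, with at most one exceptional.
For every admissible firm order and every worker order, generalized deferred acceptance is worker WGSP and returns a Pareto-stable matching.
It can be implemented in strongly polynomial time, given choice oracles for $j_1,\dots,j_h$ and value oracles for GS representations of the other firms.
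\end{theorem}

A choice oracle returns a member of $\cC_j(A)$ and tests membership in it.
If all firms are GS-representable, every order is admissible, and we recover~\cite[Theorem~3.1]{KS}.

The proof rests on two observations.
First, a regular firm behaves like a GS firm on any two available sets that differ in one worker (Lemma~\ref{lem:local}).
Second, the first firm with ties faces a definite set of available workers, which changes by at most one worker when one application is added.
Together, these give the one-step property for the whole of Step~2 (Lemma~\ref{lem:step}).

\begin{example}
In the market of~\cite[Appendix~A]{KS}, workers $a$ and $d$ have preference $A\sim B\succ\varnothing$, worker $b$ has $B\succ A\succ\varnothing$, and worker $c$ has $A\succ B\succ\varnothing$.
Firm $A$ hires at most one of $a,d$ and at most one of $b,c$, with value $|X|+\one[b\in X]$.
Firm $B$ hires at most one of $a,b$, with the value from the Introduction.
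The order $A,B$ produces an unstable matching there, but the order $B,A$ is admissible.
Under it, $B$ first takes $\{a,d\}$ and $A$ takes $c$.
Next, $b$ displaces $c$ at $A$.
Finally, $B$ takes $\{a,c,d\}$, and the outcome is Pareto-stable.
\end{example}

\section{Serial Dictatorship as a Choice Function}

In this section, we prove Theorem~\ref{thm:main} by presenting the procedure as a cumulative offer process.

\subsection{Cumulative offers}\label{sec:offers}
Suppose each worker has a list of offers and $K$ is a choice function on offers with the one-step property.
The \emph{cumulative offer process} starts with the set $A^1$ of first offers.
To form $A^{t+1}$, it adds to $A^t$ the next offer of each worker who has no offer in $K(A^t)$.
It stops when there is no such worker; in our uses, no list runs out.
An offer in $A^t\setminus K(A^t)$ is \emph{rejected}, and by~\eqref{eq:sub} it stays rejected.
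Hence $K(A^t)$ contains only the workers' latest offers.
For a set $W$ of workers, let $A_{-W}$ denote the offers in $A$ made by workers outside $W$.

\begin{lemma}\label{lem:count}
Suppose $K(A)$ contains at most one offer per worker, and let $E\subseteq A$ consist of one offer of each worker in $W$.
If $E\subseteq K(E\cup A_{-W})$, then every worker in $W$ has an offer in $K(A)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sub}, the set $K(E\cup A_{-W})$ also contains $K(A)_{-W}$ and has at most $|K(A)|$ elements.
Thus $|W|+|K(A)_{-W}|\le|K(A)|$.
\end{proof}

\begin{corollary}\label{cor:block}
Let $A$ be the final set of the process, and let $E$ consist of one rejected offer of each worker in a nonempty set $W$.
Then $E\not\subseteq K(E\cup A_{-W})$.
\end{corollary}
\begin{proof}
Let $t$ be the first round in which all offers in $E$ are rejected.
One of them is newly rejected in that round, so its worker has no offer in $K(A^t)$.
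Lemma~\ref{lem:count} gives $E\not\subseteq K(E\cup A^t_{-W})$, and the claim follows from~\eqref{eq:sub}.
\end{proof}

\subsection{Local gross substitutes representations}

\begin{lemma}\label{lem:local}
Let $\cC$ be regular, $N\subseteq I$, and $i\notin N$.
There is an integer-valued GS function $u$ whose maxima over the subsets of $N$ and of $N+i$ are finite and are attained exactly on $\cC(N)$ and $\cC(N+i)$, respectively.
\end{lemma}
\begin{proof}
If some member of $\cC(N+i)$ avoids $i$, then $\cC(N)$ consists of all such members, because $\cC$ maximizes a weak order.
By (F1), we may take $u$ to be the indicator of $\cC(N+i)$.

Otherwise, every member of $\cC(N+i)$ contains $i$.
We show by (F4) that $\mathcal{G}=\cC(N)\cup\cC(N+i)$ is a g-matroid.
An edge of its convex hull with both ends in $\cC(N)$, or both in $\cC(N+i)$, is an edge of the hull of that g-matroid and has an allowed direction.
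Consider an edge joining $X\in\cC(N)$ and $Y\in\cC(N+i)$.
Some weight vector is maximized over $\mathcal{G}$ exactly at $X$ and $Y$.
It has the unique maximizer $X$ in $\cC(N)$ and the unique maximizer $Y$ in $\cC(N+i)$, and so does a nearby generic vector $w$.
Thus $X=C^w(N)$ and $Y=C^w(N+i)$.
By~\eqref{eq:step}, $Y$ is $X+i$ or $X+i-f$, so this edge also has an allowed direction.
Let $u$ be the indicator of $\mathcal{G}$ plus $\one[i\in\cdot\,]$.
\end{proof}

\subsection{Choice among applications}
An \emph{application} $e$ consists of a worker $\iota(e)$, a set $T_e$ of options, and a weight $\omega_e>0$.
A \emph{family} is a finite set of applications in which the weights are generic and the applications of any one worker have disjoint option sets.

An \emph{assignment} for a family $A$ is a map $\sigma$ defined on a subset of $A$ with $\sigma(e)\in T_e$.
It gives firm $j$ the set $\sigma(j)=\{\iota(e):\sigma(e)=j\}$.
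A worker may appear at several firms through different applications.
We compare assignments lexicographically, first by $\succsim_{j_1},\dots,\succsim_{j_m}$ and then by the total weight of their domains.
All best assignments have the same domain, which we denote by $K(A)$.

\begin{lemma}\label{lem:step}
If all firms are regular and their order is admissible, then $K$ has the one-step property on the subsets of any family.
\end{lemma}
\begin{proof}
We use induction on $h$.
Fix a family $A+e$, and let $N$ be the set of workers with an application in $A$ that contains $j_1$.
Each such worker has exactly one such application.
Every subset of $N$ can be assigned to $j_1$, so a best assignment for $A$ gives $j_1$ a member of $\cC_{j_1}(N)$.

\step{The case $h=1$.}
If $j_1\in T_e$, then $\iota(e)\notin N$, and we take $u$ from Lemma~\ref{lem:local} with $i=\iota(e)$.
Otherwise, let $u$ be the indicator of $\cC_{j_1}(N)$.
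In either case, replacing $\succsim_{j_1}$ by $u$ leaves the best assignments for $A$ and for $A+e$ unchanged.
A best assignment gives every other firm a set of finite value, since that firm could be left empty.
For $Z\subseteq A+e$, define
\[
 g(Z)=\omega(Z)+\max\Bigl\{M^mu(\sigma(j_1))+\sum_{t=2}^mM^{m+1-t}v_{j_t}(\sigma(j_t)):\sigma\text{ has domain }Z\Bigr\}.
\]
For large $M$, the sets $X=K(A)$ and $Y=K(A+e)$ are the unique maximizers of $g$ over the subsets of $A$ and of $A+e$.
The maximum in the display is a convolution with one term per option.
Each term is a GS function of the applications containing that option, and the term for $\varnothing$ is zero.
Hence $g$ is GS by (F2).

If $e\notin Y$, then $Y=X$.
Otherwise, \eqref{eq:exc} gives $f\in(X\setminus Y)\cup\{\varnothing\}$ with $g(Y)+g(X)\le g(Y-e+f)+g(X+e-f)$.
As $Y-e+f\subseteq A$, we get $g(X+e-f)\ge g(Y)$, and uniqueness gives $Y=X+e-f$.

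\step{The case $h>1$.}
Firm $j_1$ is tie-free, so all best assignments for $A$ send the same set $D(A)$ of applications to it.
Thus $K(A)=D(A)\cup K'(A\setminus D(A))$, where $K'$ is the choice function of the market without $j_1$.
The function $D$ has the one-step property by regularity, and $K'$ has it by induction.
If $D(A+e)=D(A)$, the argument of $K'$ gains $e$, and \eqref{eq:step} follows.
If $D(A+e)=D(A)+e$, that argument is unchanged.
If $D(A+e)=D(A)+e-f$, it gains $f$.
Then $K(A+e)$ is $K(A)+e-f$, $K(A)+e$, or $K(A)+e-f'$ for some $f'\in K(A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Give each worker one application for each tier, from her best tier down to the one containing $\varnothing$.
Give an application $e$ of worker $i_q$ the weight $2^{-q}+\varepsilon_e$, where the $\varepsilon_e$ are distinct numbers of the form $2^{-k}$ with integer $k>n$.
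These weights are generic, and the $\varepsilon_e$ sum to less than $2^{-n}$.

Consider the cumulative offer process for $K$.
The set $K(A^t)$ contains only latest applications.
Hence the best assignments for $A^t$ are exactly the best assignments for the latest applications, which are one per worker.
On these, the weights order sets of workers lexicographically by index.
By induction on $t$, the best assignments for $A^t$ are therefore the placements remaining in round $t$.
In particular, \emph{the run does not depend on the $\varepsilon_e$}, and we may choose them separately in each argument below.
Let $A$ be the final family.
The returned matching $\mu$ is given by a best assignment $\sigma$ for $A$.

\step{Weak stability.}
No worker passes the tier containing $\varnothing$.
Suppose a firm $j$ strictly prefers a set $X\subseteq\mu(j)\cup\{i:j\succ_i\mu(i)\}$ to $\mu(j)$.
Every worker in $X\setminus\mu(j)$ has an application in $A$ that contains $j$ and is not used by $\sigma$.
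Assign these applications to $j$, and drop those of $\mu(j)\setminus X$.
This improves $j$ and changes no other firm's set, contradicting the choice of $\sigma$.

\step{Pareto efficiency.}
Let the $\varepsilon_e$ decrease along each worker's list, and suppose $\nu$ Pareto dominates $\mu$.
For each worker $i$, the application containing $\nu(i)$ lies in $A$ and weighs at least as much as the one used by $\sigma$.
It weighs strictly more if $\nu(i)\succ_i\mu(i)$.
Thus $\nu$ defines an assignment for $A$ that is weakly better for every firm and has weakly greater weight, with one comparison strict.
This again contradicts the choice of $\sigma$.

\step{Worker WGSP.}
Suppose a coalition misreports, the procedure returns $\mu'$ with final family $A'$, and every member strictly gains.
Let $W=\{i:\mu'(i)\succ_i\mu(i)\}$, which contains the coalition.
Workers outside $W$ report truthfully and weakly prefer $\mu$, so $A_{-W}\subseteq A'$.
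For $i\in W$, let $e_i\in A$ and $e'_i\in A'$ be her applications containing $\mu'(i)$.
The truthful run rejects $e_i$.
Choose the weights of $A'$ so that they agree with those of $A$ on $A_{-W}$ and $\omega_{e'_i}=\omega_{e_i}$ for $i\in W$.
Let $e_i^\circ$ be the application of $i$ with this weight and the option set $\{\mu'(i)\}$, and put $E=\{e_i^\circ:i\in W\}$.

Shrinking the option sets of applications only removes assignments.
In particular, a best assignment that survives the shrinking remains best.
Shrink each $e'_i$ to $e_i^\circ$ in $A'$.
The assignment giving $\mu'$ survives, so all of $E$ is chosen.
By~\eqref{eq:sub},
\begin{equation}\label{eq:chosen}
 E\subseteq K(E\cup A^t_{-W})\quad\text{for every round $t$ of the truthful run.}
\end{equation}
Now let $t$ be the first round of that run in which all the $e_i$ are rejected.
Some worker in $W$ has no application in $K(A^t)$.
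Shrinking each $e_i$ to $e_i^\circ$ in $A^t$ does not change the chosen set, because best assignments use none of the $e_i$.
Together with~\eqref{eq:chosen}, this contradicts Lemma~\ref{lem:count} for the shrunken family.

The running time is established in Appendix~\ref{app:time}.
\end{proof}

\section{An Impossibility under Revealed Preorders}\label{sec:impossible}

Appendix~\ref{app:two} shows that two exceptional firms can rule out Pareto stability.
That example relies on comparisons that the firms' choices do not reveal.
In this section, we show that ignoring all such comparisons does not restore the guarantees.

\begin{theorem}\label{thm:impossible}
There is a market with regular firms in which no mechanism is weakly stable, revealed Pareto efficient, and worker WGSP.
\end{theorem}

We construct profiles in which exactly one of several low-ranked workers is hired.
WGSP forces this winner to stay the same under certain changes of the profile (Lemma~\ref{lem:replace}).
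Efficiency then forces each firm to win most of its contests with other firms over an indifferent worker.
Two firms cannot both win the same contest, and a counting argument gives the contradiction.

\subsection{The market}
All firms have the following form.
The workers whom the firm might hire are partitioned into \emph{types}, and each type carries a weak ranking of its members.
The firm applies a choice function with the one-step property to the set of available types.
It then hires any best available member of each chosen type.
Such a firm is regular.
Indeed, after generic tie-breaking, a new worker of an available type can only replace the hired member of that type, and a worker of a new type changes the chosen types as in~\eqref{eq:step}.

\paragraph{Core firms and core workers.}
There is a set $\Gamma$ of $\ell=10^6$ \emph{core firms}, each with slots $1,\dots,5$.
There are four kinds of \emph{core workers}:
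\begin{itemize}[itemsep=0.1em]
\item a \emph{reserve} $u^j_s$ for each $j\in\Gamma$ and each slot $s$;
\item a \emph{blocker} $g^j_s$ for each $j\in\Gamma$ and each slot $s$;
\item a \emph{relay} $a^j_{sr}$ for each $j\in\Gamma$ and each ordered pair of distinct slots $s,r$;
\item a \emph{traveler} $x$ for each vector $x\in\{1,\dots,5\}^\Gamma$.
\end{itemize}
At firm $j$, each reserve, blocker, and relay with superscript $j$ has her own type.
The travelers with $x_j=s$ share a type $\tau_s$ and are tied within it.
The types $g^j_s$, $\tau_s$, and $u^j_s$ apply only to slot $s$.
The type $a^j_{sr}$ applies first to slot $s$ and then to slot $r$.
Slot $s$ ranks the types as
\[
 g^j_s\ >\ (a^j_{rs})_{r\ne s}\ >\ \tau_s\ >\ (a^j_{sr})_{r\ne s}\ >\ u^j_s,
\]
with each group of relays ordered by $r$.
The firm chooses the types that obtain a slot under type-proposing deferred acceptance.
The outcome does not depend on the order of proposals, and a new type starts a single rejection chain, so \eqref{eq:step} holds.

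\paragraph{Auxiliary firms and workers.}
Each core worker $w$ has a \emph{rival} $w^*$.
At every core firm where $w$ has a type, $w^*$ has that type and ranks above all its core workers.
There is one more worker, $z$, and there are three kinds of auxiliary firms.
\begin{itemize}[itemsep=0.1em]
\item For each core worker $w$, firm $Q_w$ has one position, accepts all workers, and ranks them strictly with $w^*$ last.
\item Firm $F$ has one position and a strict ranking with $z$ first, reserves and travelers next, and blockers and relays last.
\item Firm $S$ has the type $\{z\}$ and a type $\{w^*,w\}$ for each core worker $w$, with $w^*$ above $w$. It chooses up to $q$ available types by a strict ranking in which $\{z\}$ is last. Here $q$ is the number of core workers minus $(7\ell-1)$.
\end{itemize}

Say that $v$ \emph{excludes} $w$ at $j$ if no member of $\cC_j(A)$ contains $w$ when $v\in A$.
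In a weakly stable matching, $w$ is then not at $j$ whenever $v$ is at $j$ or prefers $j$ to her assignment.
The rival $w^*$ excludes $w$ at $S$ and at every core firm.
At firm $j$, the blocker $g^j_s$ excludes every traveler with $x_j=s$, and the relay $a^j_{sr}$ excludes $u^j_s$.

\paragraph{States.}
We describe a report by listing the firms above $\varnothing$; all other firms are below $\varnothing$.
A \emph{state} is a report profile with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0.1em]
\item Each rival $w^*$ lists only $Q_w$, and $z$ lists $S\succ F$.
\item Exactly $q$ core workers are \emph{inactive} and list only $S$. The other $7\ell-1$ are \emph{active}.
\item An active reserve, blocker, or relay lists only her own core firm. An active traveler lists either one core firm or all core firms as a single tier.
\item Either all reserves and no relays are active, or exactly one relay $a^j_{sr}$ is active, $u^j_s$ is the only inactive reserve, and $g^j_r$ is inactive.
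\end{enumerate}
By (iv), every slot receives a proposal and an active relay always finds a slot.
Hence, in a weakly stable matching at a state,
\begin{equation}\label{eq:full}
 \text{each core firm hires five workers, including its active blockers and relay.}
\end{equation}
This remains true if an inactive worker lists $F$ instead of $S$.

\subsection{Consequences of weak group strategy-proofness}
Fix a weakly stable and worker WGSP mechanism $\varphi$.
We will repeatedly use a consequence of strategy-proofness: if some report gives a worker firm $j$, then any report whose best tier contains $j$ gives her an option in that tier.

\begin{lemma}\label{lem:short}
Let $R$ be a profile at which each rival lists only her own firm and nobody else lists those firms.
Suppose $\varphi(R)$ assigns a core worker $y$ to a core firm $j_y$, and another core worker $w$ to $j\in\Gamma\cup\{S\}$.
If $y$ changes her list to $j_y$ alone and $w$ changes hers to $j$ alone, then $y$ still obtains $j_y$.
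\end{lemma}
\begin{proof}
Consider the profile obtained from $R$ by letting $y$ list $j_y\succ Q_w$, $w^*$ list $Q_w\succ j$, and $w$ list only $j$.
Suppose $w^*$ does not obtain $Q_w$ at this profile.
By weak stability, $y$ is at $Q_w$, and $w^*$ excludes $w$ at $j$.
All three workers then strictly gain by reporting as in $R$, which contradicts WGSP.

Thus $w^*$ obtains $Q_w$, and she keeps it after shortening her list to $Q_w$.
At that profile, $y$ is at $j_y$, since otherwise she would block with $Q_w$.
She keeps $j_y$ after shortening her own list.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $P$ be a state at which a reserve or traveler $w$ is hired by a core firm $j$.
Let $v$ be an inactive blocker or relay of $j$ who excludes $w$ at $j$.
Suppose that making $v$ active and $w$ inactive gives a state $P'$.
Then every reserve $y\ne w$ who is hired by her core firm $j_y$ at $P$ is also hired by it at $P'$.
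\end{lemma}
\begin{proof}
If $w$ shortens her list to $j$, she keeps $j$, and $y$ keeps $j_y$ by Lemma~\ref{lem:short}.
We may therefore assume that $w$ lists only $j$ in $P$.
Let $R$ be obtained from $P$ by letting $v$ list only $F$.
At $R$, firm $S$ has room for $z$, so $v$ obtains $F$.

\step{The core firms hire the same workers at $R$ and at $P$.}
Let $y'$ be a reserve or traveler hired by a core firm $j'$ at $R$.
Modify $R$ by letting $y'$ list $F\succ j'$ and $v$ list $F\succ S$.
Now $v$ is not at $F$, as $y'$ would block.
Hence $q$ core workers are available to $S$, and it hires all of them, including $v$.
It follows that $z$ obtains $F$.
If $y'$ did not obtain $j'$, both $y'$ and $v$ would strictly gain by reporting as in $R$.
So $y'$ obtains $j'$.

By Lemma~\ref{lem:short}, she keeps $j'$ when she lists only $j'$ and $v$ lists only $S$.
The resulting profile differs from $P$ at most in the report of $y'$.
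By strategy-proofness, a core firm hires $y'$ at $P$.
By~\eqref{eq:full}, the core firms hire the same blockers and relay, and the same number of workers, at both profiles.
This proves the claim.
In particular, $\varphi(R)$ assigns $y$ to $j_y$ and $w$ to $j$.

\step{From $R$ to $P'$.}
Modify $R$ by letting $y$ list $F\succ j_y$, $v$ list $F\succ j$, and $w$ list $j\succ S$.
Again $v$ is not at $F$, so she excludes $w$ at $j$.
Hence $q$ core workers are available to $S$, worker $w$ is at $S$, and $z$ obtains $F$.
If $y$ did not obtain $j_y$, then $y$, $v$, and $w$ would all strictly gain by reporting as in $R$.
So $y$ obtains $j_y$.

By Lemma~\ref{lem:short}, she keeps it when she lists only $j_y$ and $w$ lists only $S$.
This profile differs from $P'$ only in that $v$ lists $F$ above $j$.
Here $S$ is again full of core workers and $z$ obtains $F$.
Thus $v$ is available to $j$ and is hired, as in~\eqref{eq:full}.
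Applying Lemma~\ref{lem:short} to $y$ and $v$ completes the proof.
\end{proof}

\subsection{Contests between core firms}
Assume now that $\varphi$ is also revealed Pareto efficient.
Fix a core firm $B$ and, for each $j\in\Gamma-B$, two distinct slots $x_j$ and $t_j$.
Let $x^s$ be the traveler whose coordinate is $s$ at $B$ and $x_j$ at every other $j$.
Write $u_s=u^B_s$, and write $\hat u_c=u^c_{x_c}$ for $c\in\Gamma-B$.

For a set $X$ of slots and a set $C\subseteq\Gamma-B$ with $|X|=|C|+1$, let $P(X,C)$ be the state whose active workers are
\begin{itemize}[itemsep=0.1em]
\item all reserves;
\item the travelers $x^s$ with $s\in X$, each listing all core firms;
\item the blockers $g^j_{t_j}$ for $j\ne B$ and $g^j_{x_j}$ for $j\notin C+B$.
\end{itemize}
There are $5\ell+|X|+(\ell-1)+(\ell-1-|C|)=7\ell-1$ of them, as required.
Let $P^{sr}(X,C)$ be the state obtained by making $u_s$ inactive and $a^B_{sr}$ active.

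In these states, the travelers can be hired only by $B$ and by the firms in $C$.
Each $c\in C$ hires either one traveler or $\hat u_c$.
All active travelers are hired.
Indeed, if one were not, every firm in $C$ would have to hold another traveler.
Then $B$ would hold none, and she would block with $B$.
For distinct slots $r,s,t$, we conclude the following.
\begin{enumerate}[label=(\alph*),itemsep=0.1em]
\item At $P(\{s,t\},\{c\})$, exactly one of $u_s,u_t,\hat u_c$ is hired, and $u_r$ is hired.
\item At $P^{sr}(X,C)$ with $X$ equal to $\{s,t\}$, $\{r,t\}$, or $\{r,s,t\}$, firm $B$ hires the relay, exactly one of $x^s,x^r,u_r$, and exactly one of $x^t,u_t$. To see the middle claim, note that $x^s$ pushes the relay into slot $r$, where she outranks $x^r$ and $u_r$. Hence exactly one of $u_r$, $u_t$, and the $\hat u_c$ with $c\in C$ is hired.
\end{enumerate}
In each case, we call this unique hired reserve the \emph{winner}.
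For $c\in\Gamma-B$, let $G_c$ be the directed graph on the five slots with an arc $s\to t$ when $u_s$ wins $P(\{s,t\},\{c\})$.
Each of the ten pairs of slots carries at most one arc.

\begin{lemma}\label{lem:arcs}
If $G_c=G_{c'}$ for some $c'\ne c$, then $G_c$ has at most four arcs.
\end{lemma}
\begin{proof}
It suffices to show that $s\to t$ implies $r\to t$ for every $r\ne t$.
Two distinct heads $t,t'$ would then give both $t'\to t$ and $t\to t'$, so all arcs have the same head.

Suppose that $s\to t$ is an arc and $r\to t$ is not, and let $d\in\{c,c'\}$.
Firm $B$ hires $u_s$ at both $P(\{s,t\},\{d\})$ and $P(\{r,t\},\{d\})$.
At the first of these states, $u_r$ is hired.
At the second, the winner is $u_t$ or $\hat u_d$.
Replacing $u_s$ by $a^B_{sr}$ and applying Lemma~\ref{lem:replace} gives
\begin{equation}\label{eq:contest}
 u_r\text{ wins }P^{sr}(\{s,t\},\{d\})\quad\text{and}\quad u_r\text{ does not win }P^{sr}(\{r,t\},\{d\})
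\end{equation}
for both values of $d$.
Let $\mu$ be the outcome at $P^{sr}(\{r,s,t\},\{c,c'\})$.

\step{Case 1: $u_r$ is the winner.}
Then $x^s$ is not at $B$, and by symmetry we may assume that she is at $c'$.
Replace her by the blocker $g^{c'}_{x_{c'}}$.
By Lemma~\ref{lem:replace}, $u_r$ wins $P^{sr}(\{r,t\},\{c\})$, contradicting~\eqref{eq:contest}.

\step{Case 2: another reserve is the winner.}
Then one of $x^r,x^s$ is at $B$, and we may assume that the other is at $c'$.
Suppose $x^r$ is at $B$.
We have $\cC_B(\mu(B)+x^s)=\{\mu(B)+x^s-x^r\}$, while the two travelers are tied members of one type at $c'$.
Exchanging them is thus a strict revealed improvement for $B$ and a weak one for $c'$, and both travelers are indifferent.
This contradicts revealed Pareto efficiency.

Hence $x^r$ is at $c'$, and the winner is $u_t$ or $\hat u_c$.
Replace $x^r$ by the blocker $g^{c'}_{x_{c'}}$.
By Lemma~\ref{lem:replace}, the same reserve wins $P^{sr}(\{s,t\},\{c\})$, again contradicting~\eqref{eq:contest}.
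\end{proof}

\subsection{Proof of Theorem~\ref{thm:impossible}}

\begin{proof}
Choose uniformly and independently an ordered pair $(B,c)$ of distinct core firms and, for every $j\in\Gamma$, an ordered pair $(x_j,t_j)$ of distinct slots.
Let $Z$ be the state whose active workers are all reserves, the traveler $x$ listing all core firms, the blockers $g^j_{t_j}$ for all $j$, and the blockers $g^j_{x_j}$ for $j\ne B,c$.
At $Z$, the traveler is hired by $B$ or by $c$, so exactly one of $u^B_{x_B}$ and $u^c_{x_c}$ is hired.
Interchanging $B$ and $c$ does not change $Z$.
Hence $u^c_{x_c}$ is hired with probability exactly $1/2$.

Now condition on $B$ and on the pairs $(x_j,t_j)$ for $j\ne B$, which determine the graphs $G_c$.
Suppose $G_c$ has no arc between $s=x_B$ and $t=t_B$.
Then $\hat u_c$ wins $P(\{s,t\},\{c\})$, so $x^t$ is at $B$.
Replacing $x^t$ by $g^B_t$ gives the state $Z$, and Lemma~\ref{lem:replace} shows that $\hat u_c=u^c_{x_c}$ is hired there.

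There are at most $3^{10}$ possible graphs, so at most $3^{10}$ firms $c$ have a graph shared by no other firm.
For every other $c$, Lemma~\ref{lem:arcs} shows that at most four of the ten pairs carry an arc.
Therefore $u^c_{x_c}$ is hired at $Z$ with probability at least
\[
 1-\frac4{10}-\frac{3^{10}}{10^6-1}>\frac12,
\]
a contradiction.
\end{proof}

\section{A Mechanism for All Regular Firms}\label{sec:bids}

The only Pareto improvement used in Section~\ref{sec:impossible} leaves every worker indifferent.
This section shows that all revealed Pareto improvements of the other kind can be excluded.

\begin{theorem}\label{thm:bids}
If all firms are regular, there is a weakly stable and worker WGSP mechanism whose outcome $\mu$ always has the following property.
If a matching $\nu$ satisfies $\nu(i)\succsim_i\mu(i)$ for all workers and $\nu(j)\trianglerighteq_j\mu(j)$ for all firms, then $\nu(i)\sim_i\mu(i)$ for all workers.
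The mechanism runs in polynomial time with $O(mn^4)$ membership queries to the correspondences $\cC_j$.
\end{theorem}

\subsection{Bidding within tiers}
Treat $\varnothing$ as a regular firm with $\cC_\varnothing(N)=2^N$.
Give worker $i_q$ the \emph{cap} $L_{i_q}=2nq$.
A \emph{bid} $(i,j,s)$ consists of a worker, an option, and a level $s\in\{1,\dots,L_i\}$.
A worker lists her bids by tier, within a tier by increasing level, and within a level by a fixed order of the options.

Given a set of bids, option $j$ assigns each of its bidders $i_q$ the weight $w_{i_q}=s+2^{-q}$, where $s$ is her highest level at $j$.
These weights are positive and generic.
If $N$ is its set of bidders, $j$ keeps the highest bid of each worker in $C^w_j(N)$.
Let $K$ collect the bids kept by all options.

The function $K$ has the one-step property.
For a bid from a new bidder, this is regularity.
A bid below a bidder's highest level changes nothing.
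A higher bid by $i$ raises her weight, turning $w$ into $w'$.
Let $X$ and $Y$ be the respective maximizers over the g-matroid $\cC_j(N)$.
They coincide unless $i\in Y\setminus X$.
In that case, \eqref{eq:exc} gives members $Y-i+f$ and $X+i-f$ with $w(Y-i+f)+w'(X+i-f)=w(X)+w'(Y)$, so $Y=X+i-f$.

The mechanism runs the cumulative offer process for $K$.
Since $\varnothing$ keeps all its bidders, no worker goes past her first bid to $\varnothing$.
Let $A$ be the final set of bids, and let $(i,\mu(i),s_i)$ be worker $i$'s kept bid.
Her highest level at option $j$ is
\begin{equation}\label{eq:levels}
 L_i\ \text{ if }j\succ_i\mu(i),\qquad s_i\text{ or }s_i-1\ \text{ if }j\sim_i\mu(i),
\end{equation}
where level zero means no bid.
She makes no bid to a worse option.

\begin{lemma}\label{lem:gap}
Every worker $i$ satisfies $s_i\le L_i-n$.
\end{lemma}
\begin{proof}
Suppose $s_i>L_i-n$.
Let $[a,b]$ be the maximal interval of integers that contains $s_i$ and consists of final levels of workers.
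Let $W=\{k:s_k\in[a,b]\}$.
The interval has at most $n$ elements, so $L_i-2n<a-1$ and $b<L_i+2n$.
Hence $a\ge2$, and $[a-1,b]$ contains no cap other than $L_i$.
Workers outside $W$ have final levels outside $[a-1,b+1]$.
By~\eqref{eq:levels}, none of their highest levels lies in $[a-1,b]$.

By~\eqref{eq:sub}, deleting the rejected bids of $W$ from $A$ does not change the kept bids.
Now lower each remaining bid of $W$ by one level, and call the set of lowered bids $E$.
Every option has the same bidders as before the lowering, with their positive weights in the same order.
By (F3), it keeps the same workers.
Thus $E\subseteq K(E\cup A_{-W})$.
The bids in $E$ were all rejected during the process, which contradicts Corollary~\ref{cor:block}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bids}}

\begin{proof}
Let $N_j$ be the final set of bidders at $j$.
It contains every worker who prefers $j$ to her assignment, and $\mu(j)\in\cC_j(N_j)$.
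Hence $\mu$ is weakly stable.

\step{Worker WGSP.}
Suppose a coalition strictly gains by a misreport that produces the final set $A'$.
Let $W$ be the set of workers whose kept bid in $A'$ was rejected in the truthful run, and let $E$ consist of these bids.
The coalition lies in $W$, because a truthful worker makes all her bids in a tier before leaving it.
A worker outside $W$ is truthful and gets at least as far along her list as before, so $A_{-W}\subseteq A'$.
By~\eqref{eq:sub}, $E\subseteq K(E\cup A_{-W})$, contradicting Corollary~\ref{cor:block}.

\step{Efficiency.}
Let $w_j(i)$ be the final weight of $i$ at option $j$ if $i\in N_j$, and zero otherwise.
We claim that $w_j(\nu(j))\le w_j(\mu(j))$ for every option $j$.
This is clear if $j=\varnothing$ or $\nu(j)=\mu(j)$.
Otherwise, put $U=\mu(j)\cup\nu(j)$, so that $\nu(j)\in\cC_j(U)$.
A generic $w'$ that is positive exactly on $\nu(j)$ satisfies $C_j^{w'}(U)=\nu(j)$.
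By~\eqref{eq:sub}, the set $Y=C_j^{w'}(U\cap N_j)$ contains $\nu(j)\cap N_j$.
Since $\mu(j)\subseteq U\cap N_j$, we have $Y\succsim_j\mu(j)$ and hence $Y\in\cC_j(N_j)$.
Therefore $w_j(\nu(j))\le w_j(Y)\le w_j(\mu(j))$.

Summing over the options gives $\sum_i[w_{\nu(i)}(i)-w_{\mu(i)}(i)]\le0$.
By~\eqref{eq:levels}, the term of worker $i_q$ is at least $-1-2^{-q}$.
If some worker strictly prefers $\nu$, her term is at least $n$ by Lemma~\ref{lem:gap}.
The sum is then greater than $n-(n-1)-1=0$, a contradiction.

\step{Running time.}
There are $O(mn^3)$ bids, which we process one at a time.
By~\eqref{eq:step}, each bid leaves $O(n)$ candidates for the new choice of its option.
We test their membership and take the heaviest one that passes.
\end{proof}

\section{Concluding Remarks}

For regular firms, the GS assumption of~\cite{KS} is needed only for firms with tied choices, and even among those one firm can be exempted.
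No larger number of exemptions works in general.
On the whole regular domain, the three guarantees conflict even under revealed preorders, and the conflict disappears once improvements that benefit only firms are tolerated.

Our proof of Theorem~\ref{thm:impossible} uses coalitions of up to three workers, deterministic mechanisms, and a very large market.
We do not know whether the impossibility persists under individual strategy-proofness, with randomization, or with only two exceptional firms.

\appendix

\section{Nonexistence with Two Exceptional Firms}\label{app:two}

The example in~\cite[Appendix~A]{KS} defeats one firm order in a market that still has a Pareto-stable matching.
The following example defeats every mechanism.

\begin{proposition}\label{prop:two}
There is a market with four regular firms, two of them GS-representable, that has no Pareto-stable matching at some worker profile.
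All four choice correspondences are induced by GS functions.
\end{proposition}
\begin{proof}
For $k\in\{1,2\}$, write $l=3-k$.
There are firms $B_k,D_k$ and workers $a_k,b_k,c_k,d_k,e_k$, with lists
\[
 a_k,d_k\colon B_1\sim B_2,\qquad b_k\colon B_k\succ D_k,\qquad c_k\colon B_k,\qquad e_k\colon D_k\succ B_k.
\]
Firm $D_k$ has one position and ranks $b_k\succ e_k\succ\emptyset$, with all other sets unacceptable.

Define $\phi$ on the subsets of $\{a_k,b_k,c_k,d_k\}$ by the table below, where subscripts are omitted.
Sets of three or more workers have value $-\infty$.
\[
\begin{array}{c|ccccccccccc}
X&\emptyset&a&b&c&d&ab&ac&ad&bc&bd&cd\\\hline
\phi(X)&0&4&2&2&4&5&6&8&4&6&5
\end{array}
\]
This is the value of filling two positions, one worth $4,2,1$ with $a,b,c$ and the other worth $4,2,1$ with $d,c,b$.
It is therefore GS by (F2).
Firm $B_k$ values a set $X$ at
\begin{align*}
 &\phi(X\cap\{a_k,b_k,c_k,d_k\})+10\,|X\cap\{a_l,d_l,e_k\}|\\
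 &\qquad+2\cdot\one[a_k\in X,\ e_k\notin X]+2\cdot\one[d_k\in X,\ e_k\in X],
\end{align*}
except that the value is $-\infty$ if $X$ contains both $a_l$ and $d_l$, or any of $b_l,c_l,e_l$.
Without the two bonus terms, this function is GS.
The bonuses do not change the firm's choices.
Indeed, $e_k$ is always chosen when available, and the maximizer of $\phi$ always includes $a_k$ and $d_k$ when they are available.

Let $\mu$ be weakly stable.
Then $a_k$ and $d_k$ are matched, since otherwise they block with $B_k$, and at most one of them is at $B_l$.
If $b_k$ is at $B_k$, then $e_k$ is at $D_k$.
Otherwise, $b_k$ is at $D_k$ and $e_k$ is at $B_k$.
Both $b_k$ and $c_k$ are always available to $B_k$.
There are three cases.
\begin{itemize}[itemsep=0.1em]
\item For some $k$, worker $d_k$ is at $B_l$. Then $B_k$ hires $a_k$, $c_k$, and $e_k$. Exchanging $a_k$ and $d_k$ raises its value by one and leaves $B_l$ indifferent.
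\item For some $k$, worker $a_k$ is at $B_l$. Then $B_k$ hires $d_k$ and $b_k$ but not $e_k$. The same exchange again raises its value by one and leaves $B_l$ indifferent.
\item Each $B_k$ hires exactly $\{a_k,d_k,e_k\}$. Exchanging $a_1$ and $a_2$ raises both firms' values from $20$ to $26$.
\end{itemize}
In each case, all workers are indifferent to the exchange, so $\mu$ is not Pareto efficient.
\end{proof}

\section{Strongly Polynomial Implementation}\label{app:time}

We adapt~\cite[Appendix~B]{KS}.
In each round, one oracle call per firm determines the workers taken by $j_1,\dots,j_{h-1}$, and we remove these workers.
Let $N$ be the set of remaining workers whose current tiers contain $j_h$, and let $\delta$ be the indicator of $\cC_{j_h}(N)$.
Put $M=2+\sum_{t>h}\sum_{i\in I}\max\{0,v_{j_t}(\{i\})\}$.
We maximize
\[
 \delta(\sigma(j_h))+\sum_{t>h}M^{m+1-t}v_{j_t}(\sigma(j_t))+\sum_{q:\ i_q\text{ is placed}}2^{-q}
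\]
over placements $\sigma$ of the remaining workers.
Applying~\eqref{eq:exc} repeatedly with $Y=\emptyset$ shows that every finite value of $v_{j_t}$ is less than $M$.
Any firm after $j_h$ can be left empty.
Hence both the maximizers and the placements kept in Step~2 give each such firm a value in $\{0,\dots,M-1\}$.
On these placements, the objective is lexicographic in the order of Step~2, so the two sets of placements coincide.

As a function of sets of worker--option pairs, the objective is a sum of GS functions on disjoint ground sets plus an additive function.
It is therefore GS.
The constraint that each worker is used at most once is a partition matroid.
After adding a dummy element for each worker to represent being unplaced, the problem is a valuated matroid intersection on at most $n(m+2)$ elements~\cite[Appendix~B]{KS}.
The choice oracle supplies an initial solution of finite value and evaluates $\delta$.
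If $j_h$ is itself GS-representable, the greedy algorithm simulates this oracle from a value oracle.

Valuated matroid intersection is solvable with polynomially many evaluations and arithmetic operations~\cite{MurV}.
All numbers involved have polynomial encoding length, and there are at most $nm+1$ rounds.
The procedure thus runs in strongly polynomial time.

\end{document}
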